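\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\begin{frontmatter}
\title{The Holling--Tanner system has at most two limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the Holling--Tanner predator--prey system has at most two limit
cycles, counted with multiplicity, for all positive values of its parameters.
The bound is attained. When the coexistence equilibrium is unstable, the limit
cycle is unique and hyperbolic, and it attracts every other positive orbit.
The proof matches half-orbits by half-width and midpoint, following Cao, Chen
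and Tang, but uses linear equations instead of quadratic profiles as comparison
models. This gives a two-cycle criterion for Li\'enard equations whose damping
changes sign twice on one side of the equilibrium. A second criterion gives
uniqueness from a single crossing of two profiles. The hypotheses are verified
by elementary inequalities, without computer assistance.
\end{abstract}
\end{frontmatter}

\section{Introduction}
The Holling--Tanner model combines a logistic prey, a saturating functional
response, and a predator whose carrying capacity is proportional to the prey
density \cite{LG,May,Tanner}. After scaling it reads
\begin{equation}\label{HT}
 \dot x=x(1-x)-\frac{xy}{x+a},\qquad
 \dot y=y\Bigl(\delta-\frac{\beta y}{x}\Bigr),\qquad x,y>0,
\end{equation}
with $a,\beta,\delta>0$. There is exactly one equilibrium in the open
quadrant. The problem is to determine how many periodic orbits can surround it.

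Hsu and Huang \cite{HH} proved global stability on large sets of parameters.
Gasull, Kooij and Torregrosa \cite{GKT} showed that local stability does not
imply global stability, by constructing an example with two limit cycles.
S\'aez and Gonz\'alez-Olivares \cite{SG} described the bifurcation in which
two cycles merge. The Hopf bifurcation was studied further in
\cite{HHw99,Braza}, and Hsu and Hwang \cite{HHw98} gave sufficient conditions
for uniqueness. To our knowledge, no explicit bound valid for all parameters
has been proved, nor has uniqueness throughout the unstable range.

Closely related models have more cycles. Four occur with a generalized Holling
type~III response \cite{DZS}, and prey harvesting produces a weak focus of
order four \cite{WWX}. A bound of two must therefore use the particular form
of \eqref{HT}.

Global two-cycle bounds have recently been obtained for Li\'enard systems.
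The quintic case was announced in \cite{OAI}. Cao, Chen and Tang \cite{CCT}
gave general criteria, and applied them to an open set of parameters in an
Ivlev--Leslie--Gower model. They describe each half-orbit by its half-width and
midpoint, fit a quadratic profile to these data, and follow the fit along the
orbit. We take this scheme from \cite{CCT}, together with the angular variables
used below, and change the family of models.

Let $x_0\in(0,1)$ be the abscissa of the equilibrium, so that
$\delta x_0=\beta(1-x_0)(x_0+a)$, and put
\[
 b=\frac a{x_0},\qquad q(x)=2x^2+(a+\delta-1)x+a\delta .
\]
The trace of the linearization is $-q(x_0)/(x_0+a)$. Periodic orbits are always
nonconstant. The multiplicity of a periodic orbit is its multiplicity as a
fixed point of the return map.

\begin{theorem}\label{main}
For all $a,\beta,\delta>0$, system \eqref{HT} has at most two periodic orbits,
counted with multiplicity. More precisely:
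\begin{enumerate}[label=\textup{(\roman*)}]
\item If $q(x_0)<0$, there is exactly one periodic orbit. It is hyperbolic and
attracts every orbit other than the equilibrium.
\item If $q(x_0)=0$, let $x_2=a\delta/(2x_0)$ be the other zero of $q$. The
conclusion of \textup{(i)} holds when
\begin{equation}\label{sub}
 x_0<x_2\quad\text{and}\quad
 \frac1{x_0}>\frac1{x_0+a}+\frac1{x_0+b}+\frac1{x_2-x_0}.
\end{equation}
Otherwise the equilibrium is globally asymptotically stable.
\item If $q(x_0)>0$, then either the equilibrium is globally asymptotically
stable, or there is exactly one periodic orbit, of multiplicity two, or there
are exactly two. In the last case both are hyperbolic, the inner one repelling
and the outer one attracting. This case occurs on a nonempty open set of
parameters.
\end{enumerate}
\end{theorem}

We do not determine the surface in parameter space on which the two cycles in
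(iii) merge.

Theorem~\ref{main} rests on two criteria. The first concerns
\begin{equation}\label{lienard}
 \ddot x+f(x)\dot x+g(x)=0,\qquad x\in I,
\end{equation}
where $f,g$ are smooth on an open interval $I\ni0$ and $xg(x)>0$ for $x\ne0$.
Where $f\ne0$, put
\begin{equation}\label{Kdef}
 K=\frac1f\Bigl(\frac gf\Bigr)'.
\end{equation}
For a linear equation $K$ is the determinant divided by the squared trace, so
the value $1/4$ separates nodes from foci.

\begin{theorem}\label{two}
Suppose there are $0\le c_1<c_2$ in $I$ with the following properties.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $f>0$ on $(c_1,c_2)$, and $f<0$ for $x<0$, for $0<x<c_1$ and for $x>c_2$.
\item $K>1/4$ and $K'>0$ for $x<0$.
\item $K'>0$ at every point of $(c_1,c_2)$ where $K>1/4$.
\item $K<0$ for $x>c_2$.
\end{enumerate}
Then \eqref{lienard} has at most two periodic orbits, counted with
multiplicity. If there are two distinct ones, the inner one is attracting and
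the outer one repelling. If the signs in \textup{(L1)} are reversed, the same
holds with the stabilities exchanged.
\end{theorem}

The second criterion concerns
\begin{equation}\label{gause}
 \dot\eta=1-e^{-p},\qquad \dot p=-S(\eta)(1-e^{-p})-R(\eta)e^{-p}.
\end{equation}
Here $S,R$ are smooth on $\mathbb R$, $\eta R(\eta)>0$ for $\eta\ne0$, and
$\sigma=\int_0^\eta R$ tends to $+\infty$ as $\eta\to\pm\infty$. Let
$\chi_\pm(\sigma)$ be the quotient $\chi=S/R$ on $\pm\eta>0$, regarded as a
function of $\sigma$.

\begin{theorem}\label{one}
Suppose that $S(0)<0$ and that, for some $\sigma_c>0$:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $\chi_+<\chi_-$ on $(0,\sigma_c)$ and $\chi_+>\chi_-$ on $(\sigma_c,\infty)$;
\item $\chi_+'>0$ on $(\sigma_c,\infty)$;
\item $\chi_+'>0$ wherever $\chi_+\ge0$, and $\chi_-'<0$ wherever $\chi_-\ge0$.
\end{enumerate}
Then \eqref{gause} has at most one periodic orbit, and any such orbit is
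hyperbolic and attracting.
\end{theorem}

System \eqref{gause} is a form of the Gause system. The reduction of \eqref{HT}
to Gause type goes back to \cite{HH}, and monotonicity of $\chi$ is the
classical uniqueness test of Kuang and Freedman \cite{KF}, which rests on
Zhang's theorem \cite{Zhang}. Theorem~\ref{one} does not require either branch
of $\chi$ to be globally monotone. Half-return maps of linear equations are
well studied in the theory of piecewise linear systems; see \cite{CF}. Their
advantage here is invariance under scaling, which reduces the second-order
comparison to the scalar equation \eqref{weq}.

Section~\ref{s:half} sets up the half-orbits. Sections~\ref{s:two}
and~\ref{s:one} prove the two criteria, and Section~\ref{s:app} applies them to
\eqref{HT}. No theorem of \cite{CCT} is used without proof.

\section{Half-orbits and matching}\label{s:half}
On each side of the equilibrium, the orbits of \eqref{lienard} and
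\eqref{gause} satisfy
\begin{equation}\label{arc}
 \frac{dp}{dh}=-X(p)-k(h),\qquad 0<h<U.
\end{equation}
For \eqref{lienard} take $p=\dot x$, $h=\int_0^xg$, $X(p)=1/p$ and $k=f/g$. For
\eqref{gause} take $h=\sigma$, $X(p)=\frac12\coth(p/2)$ and $k=\chi-\frac12$.
We call $h$ the \emph{height} and $k$ the \emph{profile}, and write $k_+,k_-$
for the right and left profiles. In both cases $k$ is smooth and integrable
near zero. The function $X$ is odd; on $(0,\infty)$ it is positive, decreasing
and strictly convex, and $X'+X^2$ is constant.

Fix a \emph{peak} $t\in(0,U)$. The orbit through $(h,p)=(t,0)$ has the smooth
form $h=t-p^2/2+O(p^3)$ near that point. Its two branches $p=P(h,t)>0$ and
$p=-N(h,t)<0$ solve
\begin{equation}\label{PN}
 P_h=-X(P)-k,\qquad N_h=-X(N)+k.
\end{equation}
Since $X(0+)=\infty$ and $X$ is bounded at infinity, they exist and are positive
for $0<h<t$, and they have finite limits at the \emph{base} $h=0$. We call this
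pair a \emph{half-orbit}. It is \emph{transverse} if both limits are positive.

The variations $P_t,N_t$ are positive near the peak and satisfy
$(\log P_t)_h=-X'(P)$, $(\log N_t)_h=-X'(N)$, so they stay positive. Hence the
transverse peaks form an open terminal subinterval of $(0,U)$, possibly empty.
For such peaks, all $t$-derivatives of $P$ and $N$ extend continuously to the
base. Define
\[
 r=\frac{P+N}2,\qquad M=\frac{P-N}2,\qquad L=\frac12\log\frac{P_t}{N_t}.
\]
We have $r_t>0$ and $r_h<0$. Thus the half-width $r$ can replace $t$ at fixed
height, and then $M_r=\tanh L$. It can also replace $h$ along a fixed
half-orbit. We always follow a half-orbit from its peak towards its base.

\begin{lemma}\label{basic}
Put $\alpha=\frac12(X(r+M)+X(r-M))$ and $\lambda=X(r-M)-X(r+M)$. Along a
half-orbit,
\begin{equation}\label{along}
 \frac{dh}{dr}=-\frac1\alpha,\qquad
 \frac{dM}{dr}=\frac{k-\lambda/2}{\alpha},\qquad
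 \frac{dL}{dr}=\lambda .
\end{equation}
Near a peak, $M$ is a smooth function of $(h,r)$, even in $r$, with
\begin{equation}\label{peak}
 M=\tfrac13k(h)r^2+O(r^4).
\end{equation}
A positive multiple of $M$, tending to zero at the peak, increases along the
half-orbit where $k>0$ and decreases where $k<0$.
\end{lemma}
\begin{proof}
The first two equations follow from \eqref{PN}. The third follows from
\[
 -2L_h=X'(P)-X'(N)=X(N)^2-X(P)^2=2\alpha\lambda .
\]
By the Morse lemma, $P$ and $-N$ are the values at $\pm\varrho$ of one smooth
function of $\varrho=\sqrt{2(t-h)}$ and $h$. Substitution in \eqref{arc} shows
that this function is $\varrho+k\varrho^2/3+O(\varrho^3)$. Thus $r$ is odd and
$M$ is even in $\varrho$, which gives \eqref{peak}. Finally, $\lambda$ is a
positive multiple of $M$, so an integrating factor in the second equation
proves the last assertion.
\end{proof}

At fixed $r$, the function $\lambda$ increases strictly with $M$, and $\alpha$
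increases strictly with $|M|$.

\begin{lemma}\label{compare}
Consider transverse half-orbits of two profiles $k_0,k_1$ with the same
half-width at the base. If $k_1\ge k_0$ below the lower of the two peaks, with
strict inequality at small heights, then $M_1>M_0$ at the base.
\end{lemma}
\begin{proof}
Otherwise $P_0-P_1$ and $N_1-N_0$ are nonnegative at the base. By \eqref{PN},
each solves a linear equation with positive coefficient and forcing $k_1-k_0$.
Both therefore become positive and are nondecreasing in $h$. But at the lower
peak one of them has a nonpositive limit.
\end{proof}

Let $J$ be the open interval of base half-widths attained by transverse
half-orbits of both $k_+$ and $k_-$. On $J$ put $\Delta(r)=M_+(r)-M_-(r)$, with
both midpoints taken at the base.

\begin{lemma}\label{match}
Periodic orbits correspond to zeros of $\Delta$, with the same multiplicities.
At a zero,
\[
 \Delta'=\tanh L_+-\tanh L_-,
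\]
and the multiplier is $e^{2(L_--L_+)}$. Where $\Delta<0$, orbits spiral
outwards.
\end{lemma}
\begin{proof}
The position variable has only maxima to the right of the equilibrium and only
minima to its left. A periodic orbit therefore visits both sides, and each
visit is a transverse half-orbit. It runs from $P$ to $-N$ on the right and
from $-N$ to $P$ on the left. The base values lie on increasing graphs
$N=n_\pm(P)$ of slope $e^{-2L_\pm}$, and the return map is $n_-^{-1}\circ n_+$.
This map is increasing, so its periodic points are fixed. In the coordinates
$(r,M)$ the two graphs become $M=M_\pm(r)$, and the assertions follow.
\end{proof}

\section{Proof of the two-cycle criterion}\label{s:two}
In this section $X(p)=1/p$. We first derive the transport equations and
describe the linear models. We then show that, as the peak rises, the left and
right half-orbits cross a model curve in opposite directions.

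\subsection{Transport equations}
Write $\partial=r\partial_r$ for differentiation at fixed height. A prime on a
quantity attached to a half-orbit denotes $d/d\log r$ along that half-orbit.
Put
\[
 \begin{gathered}
 \theta=\artanh(M/r),\qquad s=\sinh2\theta,\qquad c=\cosh2\theta,\\
 j=rk,\qquad v=\tanh L,\qquad w=v+\partial L .
 \end{gathered}
\]
As a function of height, \eqref{Kdef} is $K=-k_h/k^3$.

\begin{lemma}\label{transport}
We have
\begin{equation}\label{angles}
 \theta'=j-s,\qquad L'=s,\qquad j'=j+Kj^3\sech^2\theta,\qquad
 2\,\partial\theta=(1+c)v-s,
\end{equation}
the third equation holding where $k\ne0$, and
\begin{equation}\label{weq}
 w'=(1+c-vs)\,w-2s(c-vs).
\end{equation}
Near a peak with $k(t)>0$,
\begin{equation}\label{start}
 \theta=L/2+O(L^3),\qquad j=3\theta+O(\theta^3),\qquad w=2L+O(L^3).
\end{equation}
\end{lemma}
\begin{proof}
Equations \eqref{angles} follow from \eqref{along}, from $M_r=v$, and from
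$h'=-PN=-r^2\sech^2\theta$. In the coordinates $(h,r)$ the prime is the operator
$\partial-PN\partial_h$. Therefore
\[
 (\partial L)'=\partial(L')+(\partial\log PN)(\partial L-L').
\]
Here $\partial(L')=c((1+c)v-s)$ and $\partial\log PN=1+c-vs$. Adding
$v'=(1-v^2)s$ and using $c^2=1+s^2$ gives \eqref{weq}. The expansions follow
from \eqref{peak}.
\end{proof}

\subsection{Linear models}
Let $\kappa=0$ or $\kappa>1/4$. On the region $g=1+\kappa x>0$, the equation
$\ddot x+\dot x+\kappa x+1=0$ has the profile $k=1/g=(1+2\kappa h)^{-1/2}$, for
which $K\equiv\kappa$. For this model we follow half-orbits as long as $g>0$,
allowing negative heights.

\begin{lemma}\label{model}
All half-orbits of the model trace one smooth curve
\[
 j=j_\kappa(\theta),\qquad L=\Lambda_\kappa(\theta),\qquad
 0\le\theta<\theta_\kappa .
\]
For $\theta>0$ we have $j_\kappa>s$ and $d\Lambda_\kappa/d\theta=s/(j_\kappa-s)$.
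Along the curve $w$ is a function $w_\kappa(L)$, and $w_\kappa(L)>\tanh L$ for
$L>0$. Let $\ell_\kappa=\Lambda_\kappa(\theta_\kappa-)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\theta_0=\ell_0=\infty$.
\item If $\kappa>1/4$, then $\theta_\kappa$ and $\ell_\kappa$ are finite, and
$j_\kappa\to\infty$ as $\theta\to\theta_\kappa$. Moreover, $\ell_\kappa\to0$ as
$\kappa\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\kappa>0$, homotheties about the equilibrium permute the half-orbits and
preserve $\theta,L,j,w$. These quantities thus depend only on the ratio
$g(h)/g(t)$. For $\kappa=0$, they depend only on $t-h$. By \eqref{start}, $j>s$
near the peak. At a point with $j=s>0$, \eqref{angles} gives $(j-s)'>0$, so
$j>s$ persists. Hence $\theta$ and $L$ increase along the half-orbit. Raising
the peak at fixed height also moves the point forward along the curve. Thus
$\partial L>0$, that is, $w>v$.

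For $\kappa=0$ we have $j=r\to\infty$, and \eqref{angles} forces
$\theta,L\to\infty$. For $\kappa>1/4$ the equilibrium is a focus, so both
branches reach the line $g=0$ transversally. Hence $\theta$ and $L$ have finite
limits there, while $j=r/g\to\infty$. Since $(\theta+L)'=j$, the sum
$\theta_\kappa+\ell_\kappa$ equals $\frac12\int(1/P+1/N)\,dx$. This is half the
time between the two crossings of $g=0$, namely $\pi/(2\sqrt{\kappa-1/4})$.
\end{proof}

Extend $\Lambda_\kappa$ by $0$ for $\theta\le0$. For $\theta\ge\theta_\kappa$
put $\Lambda_\kappa=\ell_\kappa$ and $j_\kappa=\infty$. The extended function
$\Lambda_\kappa$ is locally Lipschitz, and it is $C^1$ on $(0,\infty)$. It is
also continuous in $\kappa>1/4$, because the model orbit depends continuously
on $\kappa$ up to the line $g=0$.

On a half-orbit of an arbitrary profile, define
\[
 \Phi=L-\Lambda_\kappa(\theta),\qquad\text{and, where $\theta>0$,}\qquad
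 E=j-j_\kappa(\theta)\in[-\infty,\infty).
\]
By \eqref{angles}, $\partial\theta$ depends only on $(\theta,L)$. On the model,
$\partial\Phi=0$. Consequently, for any profile,
\begin{equation}\label{contact}
 \partial\Phi=w-w_\kappa(L)\qquad\text{wherever $\theta>0$ and $\Phi=0$.}
\end{equation}
This includes the case $\theta\ge\theta_\kappa$. There
$d\Lambda_\kappa/d\theta=0$, and $w_\kappa$ has the limiting value
$w_\kappa(\ell_\kappa)=\tanh\ell_\kappa$.

\begin{lemma}\label{error}
Where $\theta>0$, the signs of $\Phi'$ and $E$ are opposite. At a zero of $E$ we
have $k>0$, and $E'$ has the sign of $K-\kappa$. If $k>0$ and $K-\kappa$ has one
strict sign just below the peak, then $E$ has that sign near the peak.
\end{lemma}
\begin{proof}
For $\theta<\theta_\kappa$ we have $\Phi'=-sE/(j_\kappa-s)$. For
$\theta\ge\theta_\kappa$ we have $\Phi'=s$. Subtracting the model equations from
\eqref{angles} gives, where $k>0$ and $0<\theta<\theta_\kappa$,
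\[
 E'=-\Bigl[\frac{dj_\kappa}{d\theta}-1
       -\kappa(j^2+jj_\kappa+j_\kappa^2)\sech^2\theta\Bigr]E
       +(K-\kappa)j^3\sech^2\theta .
\]
This proves the second assertion. At the peak, $E$ tends to $0$ and the bracket
tends to $2$. Suppose that $K>\kappa$ and that $E\le0$ at a point close to the
peak. Then $E$ would decrease strictly as $r\downarrow0$ and could not tend to
zero. The case $K<\kappa$ is symmetric.
\end{proof}

The next lemma passes from first-order to second-order information.

\begin{lemma}\label{second}
Let $k(t)>0$. Follow the half-orbit to a point at positive height or at a
transverse base. Assume that $\theta>0$ up to and including that point, and that
$L\le\ell_\kappa$ there. If $\Phi$ has one strict sign between the peak and that
point, then $w-w_\kappa(L)$ has the same strict sign at that point.
\end{lemma}
\begin{proof}
Since $L'=s>0$, we may use $L$ as parameter. Equation \eqref{weq} becomes
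\[
 \frac{dw}{dL}=\Omega(\theta,L,w):=(\coth\theta-v)w-2\cosh2\theta+2v\sinh2\theta .
\]
For $\theta>0$, $0<v<1$ and $w\ge v$,
\[
 \Omega_\theta=-\frac{w}{\sinh^2\theta}+4(v\cosh2\theta-\sinh2\theta)
 \le-\frac v{\sinh^2\theta}+4ve^{-2\theta}<0,
\]
because $4e^{-2\theta}\sinh^2\theta=(1-e^{-2\theta})^2<1$. Let $\vartheta(L)$ be
the inverse of $\Lambda_\kappa$. For $0<L<\ell_\kappa$,
\[
 \frac{d(w-w_\kappa)}{dL}=(\coth\theta-v)(w-w_\kappa)
 +\bigl[\Omega(\theta,L,w_\kappa)-\Omega(\vartheta,L,w_\kappa)\bigr].
\]
Since $w_\kappa>v$, the bracket has the sign of $\vartheta-\theta$, which is the
sign of $\Phi$. By \eqref{start}, $\coth\theta=2/L+O(L)$ and
$w-w_\kappa=O(L^3)$. The integrating factor is therefore of order $L^{-2}$, and
its product with $w-w_\kappa$ tends to zero at the peak. Integration proves the
claim.
\end{proof}

\subsection{The two sides}
Assume (L1)--(L4). Write $\Phi(h,t)$ for the value at height $h$ on the
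half-orbit with peak $t$. The left profile is positive, so $\theta,L>0$ on all
left half-orbits.

\begin{lemma}\label{left}
For each transverse left half-orbit there is a $\kappa>1/4$ such that $\Phi=0$
at its base. For each fixed $\kappa>1/4$, we have $\partial\Phi>0$ at the base
of every transverse left half-orbit for which $\Phi=0$ there.
\end{lemma}
\begin{proof}
By (L2), $K$ increases strictly along a left half-orbit. If $1/4<\kappa\le K(t)$,
Lemma~\ref{error} gives $E>0$ throughout, so $\Phi<0$ at the base. For large
$\kappa$ we have $\Phi\ge L-\ell_\kappa>0$ at the base. Continuity in $\kappa$
proves the first assertion.

If $\Phi=0$ at the base, then $K(t)<\kappa$. By Lemma~\ref{error}, $E$ is
negative while $K<\kappa$, and afterwards it can change sign only from negative
to positive. Thus $\Phi$ first increases and then decreases, and it is positive
between peak and base. Apply Lemma~\ref{second} and \eqref{contact}.
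\end{proof}

\begin{lemma}\label{right}
Fix $\kappa>1/4$. Suppose that the right half-orbit with peak $t_0$ is
transverse, with $\theta>0$ and $\Phi\le0$ at its base. Then $\Phi(0,t)<0$ for
all $t>t_0$. If $\Phi(0,t_0)=0$, then $\partial\Phi<0$ there.
\end{lemma}
\begin{proof}
Let $h_1<h_2$ be the heights of $c_1,c_2$. Since $(k^{-2})_h=2K$ and
$k(h_2)=0$, the function $K$ is unbounded above as $h\uparrow h_2$. By (L3)
there is an $h_\kappa\in[h_1,h_2)$ such that $K<\kappa$ on $(h_1,h_\kappa)$ and
$K>\kappa$ on $(h_\kappa,h_2)$.

By the last assertion of Lemma~\ref{basic}, the part of a half-orbit on which
$\theta>0$ is connected. Call it the \emph{positive stretch}. If
$h_1<t\le h_2$, it starts at the peak. If $t>h_2$ and it is nonempty, it starts
at a height $h_*\in(h_1,h_2)$, and $\theta,L<0$ above $h_*$. Once started, it
continues at least down to $h_1$. After it ends, $\theta<0$.

\emph{Step 1: if $t>h_\kappa$, then $\Phi(h,t)<0$ for $h_\kappa\le h<t$.}
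Before the positive stretch, $\Phi=L<0$. At the start of the stretch $E>0$.
This follows from Lemma~\ref{error} if the stretch starts at the peak, and from
$j>0=j_\kappa(0)$ otherwise. By Lemma~\ref{error}, $E$ stays positive above
$h_\kappa$, so $\Phi$ decreases there.

\emph{Step 2: $t_0>h_\kappa$, and $\Phi(h,t_0)<0$ for $0<h<t_0$.}
The positive stretch of this half-orbit extends to the base. Below $h_\kappa$,
every zero of $E$ is a crossing from positive to negative. If
$t_0\le h_\kappa$, then $E<0$ throughout and $\Phi(0,t_0)>0$, contrary to the
hypothesis. Thus $t_0>h_\kappa$. On the positive stretch, $\Phi$ first decreases
and then possibly increases. It is nonpositive at both ends, hence negative in
between.

\emph{Step 3: if $t>h_2$, then $w<0$ on the closure of the positive stretch.}
Replace $k$ by $-k$ on the part of the half-orbit above $h_*$. This changes the
signs of $\theta,L,w$ and preserves $K$. Compare the reflected arc with the
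model $\kappa=0$. Its profile is positive only above $h_2$, where $K<0$ by (L4).
Lemma~\ref{error} therefore gives $E<0$ and $\Phi>0$ for this comparison. By
Lemma~\ref{second} and continuity, the reflected arc has $w\ge w_0(L)>0$ at
$h_*$. So $w<0$ at $h_*$ on the original arc. Since $c-vs>0$, equation
\eqref{weq} keeps $w$ negative while $s\ge0$.

\emph{Step 4: first contacts.} Let $t\ge t_0$. Suppose that $\Phi(h,t)=0$ for
some $h\in[0,t)$, and that $\Phi(\cdot,t)<0$ on $(h,t)$. We claim that
$\partial\Phi$ exists and is negative at $(h,t)$.

If $\theta<0$ at this point, then $L=0$ and $L'<0$. This would give $\Phi=L>0$
just before the point, which is excluded. Thus $\theta\ge0$ and $L\ge0$, and the
point lies in the closure of the positive stretch. If $\theta=0$, then $L=0$,
which forces $t>h_2$. In that case $\partial\theta=0$, and $\partial L=w<0$ by
Step~3. Since $\Lambda_\kappa$ is Lipschitz near zero, $\partial\Phi=w<0$.

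If $\theta>0$, use \eqref{contact}. For $t<h_2$, Lemma~\ref{second} gives
$w<w_\kappa(L)$. For $t>h_2$, Step~3 gives $w<0<w_\kappa(L)$. For $t=h_2$,
Step~3 applied to slightly higher peaks gives $w\le0<w_\kappa(L)$. The claim
follows.

\emph{Step 5: propagation.} Steps 2 and 4 prove the last assertion of the
lemma. Together with continuity of $\partial\Phi$ near $(0,t_0)$, they also give
$\Phi(\cdot,t)<0$ on $[0,h_\kappa]$ for $t$ slightly larger than $t_0$. Suppose
this inequality first fails at a peak $t_1>t_0$. Let $h$ be the largest zero of
$\Phi(\cdot,t_1)$ in $[0,h_\kappa]$. By Steps 1 and 4, $\Phi(h,t)>0$ for $t$
slightly less than $t_1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $r_0$ be a zero of $\Delta$ with $\Delta'(r_0)\le0$. At the base,
$\theta_+=\theta_->0$ and $L_+\le L_-$. By Lemma~\ref{left}, choose $\kappa$ such
that $\Phi_-(r_0)=0$. Then $\Phi_+(r_0)\le0$. Lemmas~\ref{left} and~\ref{right}
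give
\[
 \Phi_+(r)<0<\Phi_-(r)\qquad(r\in J,\ r>r_0).
\]
Hence every zero $r>r_0$ of $\Delta$ has $L_+<L_-$, that is, $\Delta'(r)<0$.

If $\Delta'(r_0)=0$, the same lemmas give $\partial\Phi_+<0<\partial\Phi_-$ at
$r_0$. The values of $\theta$, $L$ and $\partial\theta$ agree on the two sides,
so $\partial L_+<\partial L_-$. Thus $\Delta''(r_0)<0$.

In either case $\Delta<0$ just to the right of $r_0$. The next zero would have
$\Delta'\ge0$, so there is none. We have shown that a zero with $\Delta'\le0$ is
the largest zero, and that a multiple zero is a nondegenerate local maximum.

Between two zeros with $\Delta'>0$ there would be a zero with $\Delta'\le0$.
Hence there are at most two zeros. If there are two, then $\Delta'>0$ at the
first and $\Delta>0$ between them. The second is then not a local maximum, so it
is simple. Lemma~\ref{match} gives the count and the stabilities. Reversing time
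replaces $f$ by $-f$ and preserves $K$, which proves the last assertion.
\end{proof}

\section{Proof of the uniqueness criterion}\label{s:one}
Here we compare the two halves of a periodic orbit directly, at equal
half-width.

\begin{proof}[Proof of Theorem~\ref{one}]
Let a periodic orbit have base half-width $r_0$, and parameterize its two halves
by $r\in(0,r_0]$. We claim that
\begin{equation}\label{order}
 M_+(r)>M_-(r)\qquad(0<r<r_0).
\end{equation}
Granting this, \eqref{along} gives $L_+>L_-$ at the base. Then every zero of
$\Delta$ has $\Delta'>0$, and Lemma~\ref{match} proves the theorem.

Since $S(0)<0$, we have $k_+\to-\infty$ and $k_-\to+\infty$ at the base. By
\eqref{along}, inequality \eqref{order} holds near $r_0$. Suppose it fails, and
let $r_1<r_0$ be the last point with $M_+=M_-$. Let $h_\pm$ be the heights of
the two halves at $r_1$. The derivative of $M_+-M_-$ is nonnegative there, so
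$k_+(h_+)\ge k_-(h_-)$. We shall prove that
\begin{equation}\label{shift}
 k_+(h_++\tau)>k_-(h_-+\tau)\qquad(\tau>0).
\end{equation}
Lemma~\ref{compare}, applied above the heights $h_\pm$, then gives
$M_+(r_1)>M_-(r_1)$, a contradiction.

If $k_-(h_-)\ge0$, then by (G3) $k_+$ increases above $h_+$, while $k_-$ stays
below $k_-(h_-)$ above $h_-$. This gives \eqref{shift}.

Suppose that $k_-(h_-)<0$. By (G3), $k_-<0$ above $h_-$. Lemma~\ref{basic} gives
$M_+(r_1)=M_-(r_1)<0$. It follows that $k_+(h_+)<0$, since otherwise $k_+$ would
be positive above $h_+$ and $M_+(r_1)$ would be positive. By (G3) again,
$k_+<0$ on $(0,h_+]$. Hence $M_-<M_+<0$ on $(r_1,r_0)$. There
$\alpha_->\alpha_+$, so
\[
 h_+=\int_{r_1}^{r_0}\frac{dr}{\alpha_+}>\int_{r_1}^{r_0}\frac{dr}{\alpha_-}=h_- .
\]
By \eqref{PN}, $N_+$ is strictly decreasing in $h$ on $[0,h_+]$. If
$h_-\le\sigma_c$, then (G1) and the equality of the base values give
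\[
 N_+(h_-)\le N_-(h_-)=N_+(h_+),
\]
which is impossible. Thus $h_->\sigma_c$. Now (G2) and (G1) give
\[
 k_+(h_++\tau)>k_+(h_-+\tau)>k_-(h_-+\tau),
\]
which proves \eqref{shift}.
\end{proof}

\section{Application to the Holling--Tanner system}\label{s:app}
\subsection{Reduction}
Since $\dot x<0$ for $x\ge1$, every periodic orbit of \eqref{HT} lies in
$0<x<1$. On this strip put
\[
 \eta=\log\frac{x}{1-x}-\log\frac{x_0}{1-x_0},\qquad y=(1-x)(x+a)e^{-p}.
\]
Then \eqref{HT} becomes \eqref{gause}, with
\begin{equation}\label{SR}
 \begin{aligned}
 S&=\frac{q(x)}{x+a}=2x+\delta-1-a+\frac{a(1+a)}{x+a},\\
 R&=\delta-\frac{\beta(1-x)(x+a)}x=\frac{\beta(x-x_0)(x+b)}x .
 \end{aligned}
\end{equation}
We regard $S,R,\chi,\sigma$ as functions of $x$. Then $S$ is strictly convex,
$R$ is increasing and concave, and $\sigma_x=R/(x(1-x))$. In particular
$\sigma\to\infty$ at both ends of $(0,1)$.

We have $S(0)=\delta$ and $S(1)=1+\delta$. So either $S\ge0$ on $(0,1)$, or $S$
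has two simple zeros $x_1<x_2$ there. In the latter case
\begin{equation}\label{roots}
 x_1x_2=\frac{a\delta}2,\qquad x_1+x_2=\frac{1-a-\delta}2,\qquad
 1-a-\delta>\sqrt{8a\delta}.
\end{equation}
The next case is of the kind treated in \cite{HH}; we include a short argument.

\begin{proposition}\label{easy}
If $S\ge0$ on $(0,1)$, or if $x_0\ge x_2$, there is no periodic orbit.
\end{proposition}
\begin{proof}
In the first case $\chi_+\ge0\ge\chi_-$, and $S$ has at most one zero. In the
second case put $C=S'(x_0)/R'(x_0)>0$. The strictly convex function $S-CR$ has
the minimum value $S(x_0)\ge0$, so $\chi_+>C>\chi_-$. In both cases
Lemma~\ref{compare} gives $\Delta>0$.
\end{proof}

Until Section~\ref{ss:final} we assume \eqref{roots} and $x_0<x_2$.

\subsection{The two branches of the potential}
On $(0,x_2)$ put
\[
 V=\frac{x}{x_2-x},\qquad \nu=\log\frac{V(x)}{V(x_0)},\qquad b_*=\frac{x_2}{1-x_2}.
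\]
Subscripts $\mathrm L,\mathrm R$ denote values at points
$x_{\mathrm L}<x_0<x_{\mathrm R}<x_2$. By \eqref{roots} we have $1-x_2>\delta$,
and hence
\begin{equation}\label{bstar}
 a/x_1=2x_2/\delta>2b_* .
\end{equation}

\begin{lemma}\label{potential}
Suppose that $\sigma(x_{\mathrm L})=\sigma(x_{\mathrm R})$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x_0\le x_1$, then $V_{\mathrm L}V_{\mathrm R}>V(x_0)^2$.
\item If $x_{\mathrm L}<x_1$, then $|\sigma_\nu(x_{\mathrm L})|>\sigma_\nu(x_{\mathrm R})$.
\end{enumerate}
\end{lemma}
\begin{proof}
With a positive constant $C$,
\[
 \sigma_\nu=\frac{R(x)(x_2-x)}{x_2(1-x)}=C(1-e^{-\nu})\varphi,\qquad
 \varphi=\frac{(x+b)(x_2-x)}{1-x}.
\]
Since
\[
 \frac{\varphi'}\varphi=\frac1{x+b}-\frac{1-x_2}{(x_2-x)(1-x)},
\]
the function $\varphi$ is strictly decreasing when $b\ge b_*$.

Assume first that $b\ge b_*$. By \eqref{bstar}, this includes the case
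$x_0\le x_1$. For $\nu>0$ we have $|\sigma_\nu(-\nu)|>\sigma_\nu(\nu)$, so
$\sigma(-\nu)>\sigma(\nu)$. This proves (a). Next, the function
\[
 \tfrac12(1-e^{-\nu})^2-(\nu-1+e^{-\nu})
\]
vanishes at zero and has derivative $-(1-e^{-\nu})^2$. Monotonicity of $\varphi$
gives
\[
 \sigma<C\varphi_{\mathrm L}(\nu_{\mathrm L}-1+e^{-\nu_{\mathrm L}}),\qquad
 \sigma>C\varphi_{\mathrm R}(\nu_{\mathrm R}-1+e^{-\nu_{\mathrm R}}).
\]
Therefore
$\sigma_\nu(x_{\mathrm L})^2>2C\varphi_{\mathrm L}\sigma>2C\varphi_{\mathrm R}\sigma>\sigma_\nu(x_{\mathrm R})^2$,
which is (b).

Now let $b<b_*$ and $x_{\mathrm L}<x_1$. By \eqref{bstar},
$x_0=a/b>2x_1>2x_{\mathrm L}$ and $a/x_{\mathrm L}>2b_*$. Thus
\[
 \frac{|R(x_{\mathrm L})|}\beta=x_0-x_{\mathrm L}+\frac a{x_{\mathrm L}}-b>x_{\mathrm L}+b_*,
 \qquad \frac{R(x_{\mathrm R})}\beta<x_{\mathrm R}+b_* .
\]
The function $(x+b_*)(x_2-x)/(1-x)$ is decreasing, so (b) follows.
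\end{proof}

\subsection{The unstable equilibrium}
Where $\chi<0$, it is convenient to use the increasing function of $\chi$
\begin{equation}\label{Y}
 Y=-\frac1\chi=\frac{\beta(x+a)(x+b)}{2x(x_2-x)}\cdot\frac{x-x_0}{x-x_1}.
\end{equation}

\begin{proposition}\label{unstable}
If $x_1<x_0<x_2$, there is at most one periodic orbit, and any such orbit is
hyperbolic and attracting.
\end{proposition}
\begin{proof}
We verify the hypotheses of Theorem~\ref{one}. For $C\ge0$, the convex function
$S-CR$ is negative at $x_0$. Its derivative is therefore positive at a zero to
the right of $x_0$ and negative at a zero to the left. Hence $\chi_x>0$ wherever
$\chi\ge0$, which is (G3).

The set where $\chi<0$ is $(0,x_1)\cup(x_0,x_2)$. By \eqref{Y},
\[
 Y=\mathrm{const}+\frac{A_0}x-\frac{A_1}{x-x_1}+\frac{A_2}{x_2-x},
 \qquad A_0,A_1,A_2>0.
\]
Suppose that $Y_{\mathrm L}=Y_{\mathrm R}$, with $x_{\mathrm L}<x_1$. Dividing
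this equation by $x_{\mathrm R}-x_{\mathrm L}$ gives
\[
 \frac{A_2}{(x_2-x_{\mathrm L})(x_2-x_{\mathrm R})}
 =\frac{A_0}{x_{\mathrm L}x_{\mathrm R}}
  +\frac{A_1}{(x_1-x_{\mathrm L})(x_{\mathrm R}-x_1)} .
\]
Thus $A_2V_{\mathrm L}V_{\mathrm R}>A_0$. At both points,
$x_2Y_\nu>A_2V-A_0/V$. It follows that
\begin{equation}\label{Ynu}
 Y_\nu(x_{\mathrm R})>0,\qquad Y_\nu(x_{\mathrm R})+Y_\nu(x_{\mathrm L})>0 .
\end{equation}
If also $\sigma(x_{\mathrm L})=\sigma(x_{\mathrm R})$, Lemma~\ref{potential}(b)
gives
\[
 Y_\sigma(x_{\mathrm R})=\frac{Y_\nu(x_{\mathrm R})}{\sigma_\nu(x_{\mathrm R})}
 >\frac{Y_\nu(x_{\mathrm R})}{|\sigma_\nu(x_{\mathrm L})|}
 >\frac{-Y_\nu(x_{\mathrm L})}{|\sigma_\nu(x_{\mathrm L})|}=Y_\sigma(x_{\mathrm L}).
\]
Together with (G3), this shows that $\chi_+-\chi_-$ has positive derivative at
each of its zeros. The difference tends to $-\infty$ as $\sigma\to0$, and to
$(1+\delta)/\delta$ as $\sigma\to\infty$. This proves (G1).

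Finally, let $\sigma>\sigma_c$. If $\chi_+(\sigma)\ge0$, then $\chi_+'(\sigma)>0$
by (G3). Otherwise $\chi_-(\sigma)<\chi_+(\sigma)<0$. Since $\chi_-\to0$ at
infinity, the value $\chi_+(\sigma)$ is also taken at some $x_{\mathrm L}<x_1$.
The first inequality in \eqref{Ynu} then gives $\chi_+'(\sigma)>0$. This proves
(G2).
\end{proof}

\subsection{Absence of periodic orbits}
It remains to treat $x_0\le x_1$, which we assume in this subsection and the
next. Put
\[
 W=2R-S,\qquad \mu=\frac RW=\frac1{2-\chi}.
\]
The function $W$ is strictly concave, with $W(x_0)\le0\le W(x_1)$, $W(x_2)>0$ and
$W(1)=\delta-1<0$. It therefore has exactly two zeros $e_1,e_2$ in $(0,1)$, and
\[
 x_0\le e_1\le x_1<x_2<e_2<1 .
\]
The polynomial $x(x+a)W$ has degree at most three. It equals $-2\beta a^2$ at
$0$ and $a^2(1+a)$ at $-a$, so it has a third zero $-n\in(-a,0)$. Hence, with a
positive constant $C$,
\begin{equation}\label{mu}
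 \mu=C\,\frac{(x+a)(x+b)}{(x+n)(e_2-x)}\cdot\frac{x-x_0}{x-e_1}.
\end{equation}
For $(n',e')=(0,x_2)$ and $(n',e')=(n,e_2)$, define
\[
 B_{n',e'}(x)=\frac{(x+a)(x+b)}{(x+n')(e'-x)},\qquad
 \gamma(n',e')=\frac1{x_0+n'}-\frac1{e'-x_0}.
\]
With $\gamma_0=1/(x_0+a)+1/(x_0+b)$, the logarithmic derivative of $B_{n',e'}$ at
$x_0$ is $\gamma_0-\gamma(n',e')$.

\begin{proposition}\label{none}
If $x_0\le x_1$ and $\min\{\gamma(0,x_2),\gamma(n,e_2)\}\le\gamma_0$, there is no
periodic orbit.
\end{proposition}
\begin{proof}
By Lemma~\ref{compare}, it suffices to prove that $\chi_+>\chi_-$. Since
$\chi_-<0$, we need only consider points of equal potential with
$x_1<x_{\mathrm R}<x_2$. For either pair $(n',e')$, put
$\widetilde V=(x+n')/(e'-x)$. Clearing denominators shows that
\begin{equation}\label{invol}
 \widetilde V_{\mathrm L}\widetilde V_{\mathrm R}>\widetilde V(x_0)^2
 \iff \frac1{x_0-x_{\mathrm L}}-\frac1{x_{\mathrm R}-x_0}>\gamma(n',e').
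\end{equation}
By Lemma~\ref{potential}(a), this holds for the pair $(0,x_2)$. It therefore
holds for the pair with the smaller value of $\gamma$, which we now fix.

Since $n'<a<b$, we can write
$B_{n',e'}=\mathrm{const}+C_1\widetilde V+C_2/\widetilde V$ with $C_1,C_2>0$. The
hypothesis says that $B_{n',e'}'(x_0)\ge0$, that is,
$C_1\widetilde V(x_0)^2\ge C_2$. Hence \eqref{invol} gives
$B_{n',e'}(x_{\mathrm R})>B_{n',e'}(x_{\mathrm L})$.

The last factors in \eqref{Y} and \eqref{mu} are at least $1$ at $x_{\mathrm R}$
and lie in $(0,1]$ at $x_{\mathrm L}$. Thus $Y_{\mathrm R}>Y_{\mathrm L}$ or
$\mu_{\mathrm R}>\mu_{\mathrm L}$, according to the pair chosen. Both $Y$ and
$\mu$ are increasing functions of $\chi<0$, so $\chi_{\mathrm R}>\chi_{\mathrm L}$.
\end{proof}

\subsection{Verification of the two-cycle criterion}
Put $A=1+a$ and $z=Ax/(x+a)$. This change preserves $(0,1)$, and
$d/d\eta=z(1-z)\,d/dz$. Let $z_0,z_1,z_2,-\zeta$ be the images of
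$x_0,e_1,e_2,-n$, so that $\zeta>0$. Substitution in \eqref{SR} gives
\begin{gather}
 S=\frac{z^2-(1-a+\delta)z+\delta A}{A-z},\qquad
 R=\delta-\frac{\beta A^2(1-z)}{z(A-z)},\label{SRz}\\
 \begin{aligned}
 z(A-z)W&=-z^3+(1-a-\delta)z^2+A(\delta+2\beta A)z-2\beta A^2\\
        &=(z-z_1)(z_2-z)(z+\zeta).
 \end{aligned}\label{Wz}
\end{gather}
For $0<z<z_2$, set
\[
 d=z_2-z_1,\qquad u=z_2-z,\qquad \ell=d(z+\zeta)+u(z_1+\zeta),\qquad
 Z=\frac{z^{2-\delta}(1-z)^{2+\delta}\,\ell}{(A-z)\,u^3(z+\zeta)^3}.
\]

\begin{lemma}\label{Z}
If $x_0\le x_1$, then $Z_z>0$ on $(0,z_2)$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{bounds}
 \varepsilon:=\zeta-z_1>\delta,\qquad d>\sqrt{2a\delta}.
\end{equation}
Let $y_1<y_2$ be the zeros of the numerator of $S$ in \eqref{SRz}. Then
$z_0\le z_1\le y_1<(1-a+\delta)/2$, and
\[
 (1-z_0)^2>(1-y_1)(1-y_2)=a(1+\delta)>a .
\]
At $z=1-a$ we have $S=\delta$. Using $R(z_0)=0$ to eliminate $\delta$, we find
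\[
 W\big|_{z=1-a}=\frac{\beta A^2\,[(1-z_0)^2-a]}{(1-a)\,z_0(A-z_0)}>0 .
\]
Hence $z_2>1-a$. By \eqref{Wz}, $z_1+z_2-\zeta=1-a-\delta$, so
$\varepsilon>\delta$. Also $d>1-a-y_1>(1-a-\delta)/2$, and \eqref{roots}
completes the proof of \eqref{bounds}.

Put $m=1-z$ and $\omega=d(z+\zeta)/\ell\in(0,1)$. Then $Z_z/Z=I_1+I_2$, where
\[
 I_1=\frac{2-\delta}z-\frac{3-\omega}{z+\zeta},\qquad
 I_2=\frac{2+\omega}u+\frac1{m+a}-\frac{2+\delta}m .
\]

The inequality $I_1\ge0$ is equivalent to
$(1-\omega)z\le(2-\delta)\zeta-\delta z$. Since $\delta<\min\{1,\varepsilon\}$,
it suffices to prove that
\begin{equation}\label{I1}
 (1-\omega)z\le(2-\delta)z_1+\varepsilon m .
\end{equation}
This is clear for $z\le z_1$. For $z>z_1$ we have $u<d$, and
\[
 \ell\ge uz(1+2\varepsilon),\qquad \ell\ge dz,\qquad u(1-z_1)\le dm .
\]
Consequently
\[
 (1-\omega)z=\frac{uz}\ell\bigl[\varepsilon(1-z_1)+(2+\varepsilon)z_1\bigr]
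 \le\varepsilon m+\frac{2+\varepsilon}{1+2\varepsilon}\,z_1 .
\]
Now $(2+\varepsilon)/(1+2\varepsilon)\le(2+\delta)/(1+2\delta)\le2-\delta$, which
proves \eqref{I1}.

Since $u<m$, we have
\[
 mI_2>\omega+\frac m{m+a}-\delta .
\]
We show that the right side is nonnegative. If $z\le z_1$, then $m>d$. By
\eqref{roots} and \eqref{bounds}, $m(1-\delta)>4a\delta$, so $m/(m+a)>\delta$.
If $z>z_1$, then $\omega\ge d/(d+u)\ge1/2$, which suffices when $\delta\le1/2$.
When $\delta>1/2$, we have $a<2\delta$, and hence $d>a$ by \eqref{bounds}. Then
$1-\omega\le u/(u+d)\le m/(m+a)$, which suffices again. Thus $I_2>0$.
\end{proof}

\begin{proposition}\label{stable}
If $x_0\le x_1$ and $\gamma(n,e_2)>\gamma_0$, there are at most two periodic
orbits, counted with multiplicity. If there are two distinct ones, the inner one
is repelling and the outer one attracting.
\end{proposition}
\begin{proof}
Let $\Gamma>0$ solve $\Gamma_\eta=(R-S)\Gamma$, and put
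$\xi=\int_0^\eta\Gamma\,d\eta$. Then $\dot\xi=\Gamma(1-e^{-p})$. Differentiating
once more in \eqref{gause} gives
\[
 \ddot\xi-W\dot\xi+R\Gamma=0 .
\]
The map $(\eta,p)\mapsto(\xi,\dot\xi)$ is a diffeomorphism onto its image, so it
suffices to apply Theorem~\ref{two} to this equation. The damping $f=-W$
satisfies (L1) with the signs reversed, where $c_1,c_2$ correspond to $e_1,e_2$.
Moreover
\begin{equation}\label{KHT}
 K=\frac{(\mu\Gamma)_\eta}{\Gamma W}=\mu(1-\mu)+\frac{\mu_\eta}W .
\end{equation}

For $x>e_2$ we have $W<0$, $\mu<0$ and $\chi>2$. For every $C>0$, the convex
function $S-CR$ is negative at $x_2$. Hence $\chi$, and with it $\mu$, is
increasing for $x>e_2$. Thus $K<0$ there, which is (L4).

By \eqref{SRz}, the function $H=z^\delta(1-z)^{-1-\delta}(A-z)^2$ satisfies
$H_\eta=SH$. Since $1-2\mu=-S/W$, differentiation of \eqref{KHT} gives
\begin{equation}\label{Keta}
 K_\eta=H\psi_\eta,\qquad \psi=\frac{\mu_\eta}{WH}.
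\end{equation}
To factor $\psi$, put $T=(z+\zeta)/(z_2-z)$, and let $T_0\le T_1$ be its values
at $z_0,z_1$. The points $x=-a$ and $x=-b$ correspond to $T=-1$ and to some
$T=-\tau<0$. By \eqref{mu}, $\mu$ is a positive multiple of
\[
 \widehat\mu=\frac{(T+1)(T+\tau)}{T}\cdot\frac{T-T_0}{T-T_1}
 =T+\mathrm{const}+\frac{\tau T_0}{T_1T}+\frac{\varrho}{T-T_1},
\]
where $\varrho=(T_1+1)(T_1+\tau)(T_1-T_0)/T_1\ge0$. The first factor is a
positive multiple of $B_{n,e_2}$. The hypothesis says that it has negative
derivative at $T_0$, that is, $\tau>T_0^2$. Define
\[
 \Theta(T)=\frac{T^2\widehat\mu_T}{T^2-T_1^2}
 =1-\frac{\varrho_1}{T^2-T_1^2}+\frac{\varrho\,T_1(T_1-2T)}{(T-T_1)^3(T+T_1)},
\]
where
\[
 \varrho_1=\varrho-T_1^2+\frac{\tau T_0}{T_1}
 =(\tau-T_0^2)+(1+\tau-T_0)(T_1-T_0)>0 .
\]
Then
\[
 \Theta_T=\frac{2\varrho_1T}{(T^2-T_1^2)^2}
 +\frac{6\varrho\,T_1T^2}{(T-T_1)^4(T+T_1)^2}>0
 \qquad(T>0,\ T\ne T_1).
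\]
Since $\Theta(0)=\tau T_0/T_1^3>0$, we also have $\Theta>0$ on $(0,T_1)$. Now use
\eqref{Wz} and the identities
\[
 T_z=\frac{z_2+\zeta}{u^2},\qquad T-T_1=\frac{(z-z_1)(z_2+\zeta)}{ud},\qquad
 T+T_1=\frac\ell{ud}.
\]
They show that $\psi$ is a positive constant multiple of $\Theta Z$. By
Lemma~\ref{Z} and \eqref{Keta}, $K_\eta>0$ wherever $z<z_2$, $z\ne z_1$ and
$\Theta>0$.

This applies on the whole interval $0<x<x_0$. As $x\to0$ we have $\mu\to1/2$ and
$\mu_\eta/W\to0$, so $K\to1/4$. This proves (L2). If $K>1/4$ at a point of
$(e_1,e_2)$, then $\mu_\eta/W>0$ by \eqref{KHT}. Hence $\Theta>0$ and $K_\eta>0$
there. This proves (L3), and Theorem~\ref{two} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{ss:final}
Propositions~\ref{easy}, \ref{unstable}, \ref{none} and~\ref{stable} cover all
parameters and give the bound of two.

Every forward orbit of \eqref{HT} stays in a compact subset of the open
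quadrant. Indeed, $x$ is bounded above by comparison with the logistic equation,
and then so is $y$. The ratio $\phi=y/x$ satisfies
$\dot\phi\le\phi(\delta+x+y/a-\beta\phi)$, so it has an upper bound $\bar\phi$.
Then $\dot x\ge x(1-x-\bar\phi x/a)$, so $x$ is bounded away from zero. The
second equation of \eqref{HT} now bounds $y$ away from zero.

The equilibrium has positive determinant, since $R'(x_0)>0$. By the
Poincar\'e--Bendixson theorem, every $\omega$-limit set is the equilibrium or a
periodic orbit. In particular, the equilibrium is globally asymptotically stable
if there is no periodic orbit. Otherwise the outermost periodic orbit attracts
from outside.

If $q(x_0)<0$, then $x_1<x_0<x_2$ and the equilibrium is a source. Assertion (i)
follows from Proposition~\ref{unstable}.

Let $q(x_0)=0$. If \eqref{sub} fails, Proposition~\ref{easy} or
Proposition~\ref{none} excludes periodic orbits. If \eqref{sub} holds, then
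$x_0=x_1$ and $\gamma(0,x_2)>\gamma_0$. By \eqref{Y}, $\chi$ is smooth and
strictly decreasing near $x_0$, so $\chi_+<\chi_-$ at small heights.
Lemmas~\ref{compare} and~\ref{match} show that the equilibrium repels. Thus a
periodic orbit exists, and Proposition~\ref{stable} applies. The innermost
periodic orbit attracts from inside, so by that proposition it is the only one.
It attracts from both sides, so its multiplicity is odd and therefore equal to
one. This proves (ii).

If $q(x_0)>0$, the equilibrium is a sink. A single periodic orbit then repels on
its inner side and attracts on its outer side, so it has multiplicity two. The
alternatives in (iii) follow from Proposition~\ref{stable}.

Finally, take $(a,\delta,\beta)=(1/20,\,3/10,\,4/39)$. Then $x_0=x_1=1/40$,
$x_2=3/10$ and $b=2$. Condition \eqref{sub} reads $40>40/3+40/81+40/11$, which is
true. By (ii) there is a hyperbolic attracting cycle. Decreasing $\beta$ slightly
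preserves this cycle and decreases $x_0$, so that $q(x_0)>0$. The first two
alternatives in (iii) are then excluded, and there are exactly two cycles. Both
are hyperbolic, so they persist on an open set of parameters. \qed

\end{document}
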